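\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cm}{u_{CM}}
\newcommand{\Dom}{\mathcal{D}}
\DeclareMathOperator{\sign}{sign}

\title[An elementary approach to weak MAP estimates]{An elementary proof of the
variational characterization of weak MAP estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A posterior distribution on an infinite-dimensional space has no Lebesgue
density to maximize, and its modes are defined through the masses of small
balls. Helin and Burger described the resulting weak maximum a posteriori
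(wMAP) estimates, for convex priors, as zeros of the logarithmic derivative, as
minimizers of a Tikhonov functional and as Bayes estimators for a Bregman cost.
Their proof rests on Skorohod's quasi-invariance theorem.

We give a short proof by calculus in one variable. The logarithm of the mass of
a moving ball has as its derivative the average of the logarithmic derivative
over the ball, so the small ball asymptotics follow from the mean value
theorem. Quasi-invariance plays no role, and both integrability assumptions of
the original are removed. We also make explicit the density and domain
conditions that the original argument uses tacitly. They hold in its
applications, and examples show that the variational statements fail without
them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The maximum a posteriori (MAP) estimate links Bayesian inversion to variational
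regularization. In finite dimensions the link is immediate, since the negative
logarithm of the posterior density is a Tikhonov functional. On a function
space there is no such density. One compares the masses of small balls instead,
following Dashti, Law, Stuart and Voss \cite{DLSV}, and the link becomes a
theorem.

For non-Gaussian priors such a theorem was given by Helin and Burger \cite{HB}.
They introduced weak MAP (wMAP) estimates, for which a ball is compared only
with its translates along a dense subspace $E$. For a linear problem with
Gaussian noise and a convex prior, their main result identifies the wMAP
estimates with
\begin{itemize}
\item[(a)] the common zeros of the logarithmic derivatives of the posterior
along $E$ \cite[Theorems 2--4]{HB},
\item[(b)] the minimizers of a Tikhonov functional \cite[Corollary 2]{HB}, and
\item[(c)] the Bayes estimators for a cost built from a Bregman distance, with
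respect to which they also outperform the conditional mean (CM)
\cite[Theorem 5]{HB}.
\end{itemize}
Part (c) extends finite-dimensional work of Burger and Lucka \cite{BL}; see also
\cite{BDS,Pereyra}.

The proof in \cite{HB} passes through a global statement. An exponential moment
of the logarithmic derivative is assumed for the prior and transferred to the
posterior. Skorohod's theorem \cite{Skorohod}, \cite[Prop.~6.4.1]{Boga} then
shows that the translates of the posterior are absolutely continuous and gives
their densities, from which the small ball ratios are recovered. The proof also
uses the theorem that log-concave weights preserve convexity of measures, a
product rule for differentiable measures, and a variational description of the
CM estimate in an auxiliary Hilbert space.

In this paper we follow a single ball along a line. By the very definition of
the Fomin derivative, the logarithm of its mass is differentiable, and the
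derivative is the average of the logarithmic derivative over the ball. This
replaces Skorohod's theorem by the mean value theorem. Convexity is then needed
only for functions of one variable, the product rule has a direct proof, and
the comparison with the CM estimate is the tangent inequality for a convex
function. Neither the exponential moment assumption (A2) nor the second moment
assumption (A3) of \cite{HB} is required.

One point about the statement needs care. Parts (b) and (c) involve the
Fr\'echet derivative of a penalty $J$, and \cite{HB} does not specify the norm.
If the norm of the ambient space is meant, we prove (b) and (c) exactly as
printed. The examples in \cite{HB}, however, use a stronger norm. In that case
$E$ has to be dense in the stronger norm, and the estimate has to lie in the
domain of the functional that it is to minimize. We prove (b) and (c) with
these provisos, check them for the penalties treated in \cite{HB}, and show by
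counterexamples that they cannot be omitted. Part (a) needs no proviso.

Let us mention the work closest to ours. The expression in
Lemma~\ref{lem:balls} below is Skorohod's, and other conditions under which
differentiability gives quasi-invariance are found in \cite{Bell,SW}. Our
contribution is the direct route to the small ball limit. From \cite{HB} we
keep the ideas of averaging a continuous function over shrinking balls and of
applying convexity to translates of a ball. The computation of the Bayes cost
by partial integration is that of \cite{BL,HB}. Among later papers, \cite{ABDH}
treats Besov priors with $p=1$ by computing the densities of their translates,
and \cite{LS} compares weak and strong modes. The short proof in
\cite[Prop.~4.1]{AKLS} that global weak modes minimize an Onsager--Machlup
functional takes the small ball asymptotics as its hypothesis. We know of no
earlier proof of (a)--(c) that avoids quasi-invariance.

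Section~\ref{sec:prelim} fixes the setting and differentiates the posterior.
Part (a) is proved in Section~\ref{sec:balls}, and parts (b) and (c) in
Section~\ref{sec:var}. The proof is complete at that point;
Sections~\ref{sec:besov} and~\ref{sec:brown} examine the hypotheses in
examples.

\section{Preliminaries}
\label{sec:prelim}

Let $X$ be a separable Banach space with open balls $B_\epsilon(u)$, let
$A:X\to\R^M$ be bounded and linear, and let $m\in\R^M$ be a measurement of $Au$
under standard Gaussian noise. The prior $\lambda$ is a Borel probability
measure on $X$ with full support. The posterior is
\[
\mu=f\cdot\lambda,\qquad f=Z^{-1}e^{-\Phi},\qquad \Phi(u)=\tfrac12|Au-m|^2,
\]
where $Z$ is the normalizing constant. It also has full support. Since
$|Av|^2f(v)$ is bounded, $Av$ has a finite second moment under $\mu$, and we
put
\[
a=\int_X Av\,\mu(dv).
\]
If $\mu$ has a finite first moment, as it does under (A3) of \cite{HB}, the CM
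estimate $\cm=\int_X v\,\mu(dv)$ exists and $a=A\cm$.

A probability measure $\nu$ is \emph{convex} if
$\nu(\theta B+(1-\theta)B')\ge\nu(B)^\theta\nu(B')^{1-\theta}$ for Borel sets
$B,B'$ and $0\le\theta\le1$. We use this only for balls of equal radius.

\begin{definition}
A probability measure $\nu$ on $X$ is \emph{Fomin differentiable} along
$h\in X$, with \emph{logarithmic derivative} $\beta^\nu_h\in L^1(\nu)$, if
\[
\lim_{t\to0}\frac{\nu(B+th)-\nu(B)}{t}=\int_B\beta^\nu_h\,d\nu
\qquad\text{for all Borel sets }B.
\]
The linear space of all such $h$ is denoted by $D(\nu)$.
\end{definition}

We refer to \cite[Chapters 3 and 5]{Boga} for these notions. Applied to the set
$B+th$, the definition reads
\begin{equation}
\label{eq:move}
\frac{d}{dt}\,\nu(B+th)=\int_{B+th}\beta^\nu_h\,d\nu\qquad\text{for all }t\in\R.
\end{equation}
Both of our lemmas come from this identity. The first is a case of the standard
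product rule, which we prove to keep the argument self-contained.

\begin{lemma}
\label{lem:post}
If $h\in D(\lambda)$, then $h\in D(\mu)$ and
\begin{equation}
\label{eq:post}
\beta^\mu_h(v)=\beta^\lambda_h(v)-\ip{Av-m}{Ah}.
\end{equation}
In particular, $\int_X\beta^\lambda_h\,d\mu=\ip{a-m}{Ah}$.
\end{lemma}

\begin{proof}
For a bounded Borel function $g$ let $I_g(t)=\int_X g(v-th)\,\lambda(dv)$. If
$g\ge0$, then
\[
I_g(t)=\int_0^{\sup g}\lambda(\{g>s\}+th)\,ds .
\]
By \eqref{eq:move} the $t$-derivative of the integrand is bounded by
$\|\beta^\lambda_h\|_{L^1(\lambda)}$. We may thus differentiate under the
integral, and Fubini's theorem gives
$I_g'(0)=\int_X g\beta^\lambda_h\,d\lambda$. By linearity this holds for all
bounded $g$.

The functions $f$, $\partial_hf$ and $\partial_h^2f$ are bounded, so
$f(v)=f(v-th)+t\,\partial_hf(v-th)+O(t^2)$ uniformly in $v$. Integration over
$B+th$ yields
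\[
\mu(B+th)=I_{1_Bf}(t)+t\,I_{1_B\partial_hf}(t)+O(t^2).
\]
The derivative at $t=0$ is $\int_B(f\beta^\lambda_h+\partial_hf)\,d\lambda$,
which proves \eqref{eq:post}. For $B=X$ the derivative vanishes, and this is
the last claim.
\end{proof}

\section{Weak MAP estimates from moving balls}
\label{sec:balls}

From now on we make the basic assumption of \cite{HB}:
\begin{itemize}
\item[(A1)] $E\subset D(\lambda)$ is a dense linear subspace of $X$, and
$\beta^\lambda_h$ has a continuous representative for every $h\in E$.
\end{itemize}
By \eqref{eq:post} it is equivalent to require continuity of $\beta^\mu_h$. For
$h\in E$ we always use the continuous representatives. They are unique because
the support is full, and \eqref{eq:post} holds for them at every point.

\begin{definition}[{\cite[Definition 4]{HB}}]
A point $\hat u\in X$ is a \emph{wMAP estimate} if
\[
\lim_{\epsilon\to0}\frac{\mu(B_\epsilon(\hat u-h))}{\mu(B_\epsilon(\hat u))}\le1
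\qquad\text{for all }h\in E.
\]
\end{definition}

The next lemma shows that these limits exist and computes them.

\begin{lemma}
\label{lem:balls}
Let $\nu$ be a probability measure with full support, let $h\in D(\nu)$, and
suppose that $\beta^\nu_h$ is continuous. Then for all $u\in X$ and $t\in\R$,
\[
\lim_{\epsilon\to0}\,\log\frac{\nu(B_\epsilon(u+th))}{\nu(B_\epsilon(u))}
=\int_0^t\beta^\nu_h(u+sh)\,ds .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:move}, the function $\phi_\epsilon(s)=\log\nu(B_\epsilon(u+sh))$
is differentiable, and
\begin{equation}
\label{eq:average}
\phi_\epsilon'(s)=\frac{1}{\nu(B_\epsilon(u+sh))}
\int_{B_\epsilon(u+sh)}\beta^\nu_h\,d\nu .
\end{equation}
The segment $S$ from $u$ to $u+th$ is compact and $\beta^\nu_h$ is continuous
on $X$. Hence
\[
\omega(\epsilon)=\sup\{|\beta^\nu_h(y)-\beta^\nu_h(x)| : x\in S,\
\norm{y-x}_X<\epsilon\}
\]
tends to zero with $\epsilon$. By \eqref{eq:average} we have
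$|\phi_\epsilon'(s)-\beta^\nu_h(u+sh)|\le\omega(\epsilon)$ for $s$ between $0$
and $t$, and the mean value theorem gives
\[
\Big|\phi_\epsilon(t)-\phi_\epsilon(0)-\int_0^t\beta^\nu_h(u+sh)\,ds\Big|
\le|t|\,\omega(\epsilon).\qedhere
\]
\end{proof}

Part (a) is now the first-order condition for a maximum on the real line.

\begin{theorem}
\label{thm:zero}
Every wMAP estimate $\hat u$ satisfies $\beta^\mu_h(\hat u)=0$ for all
$h\in E$. If $\lambda$ is convex, then every $\hat u\in X$ with this property
is a wMAP estimate.
\end{theorem}

\begin{proof}
Put $\psi^\nu_h(t)=\int_0^t\beta^\nu_h(\hat u+sh)\,ds$ for
$\nu\in\{\lambda,\mu\}$ and $h\in E$. By Lemma~\ref{lem:balls}, $\hat u$ is a
wMAP estimate exactly when every $\psi^\mu_h$ attains its maximum at $t=0$.
This implies $\beta^\mu_h(\hat u)=(\psi^\mu_h)'(0)=0$.

If $\lambda$ is convex, then $t\mapsto\log\lambda(B_\epsilon(\hat u+th))$ is
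concave, so $\psi^\lambda_h$ is concave by Lemma~\ref{lem:balls}. By
\eqref{eq:post}, so is
\[
\psi^\mu_h(t)=\psi^\lambda_h(t)-\Phi(\hat u+th)+\Phi(\hat u).
\]
A critical point of a concave function is a maximum, which proves the converse.
\end{proof}

\begin{remark}
For $A=0$ we have $\mu=\lambda$. Theorem~\ref{thm:zero} therefore contains
\cite[Theorems 2 and 3]{HB} for an arbitrary measure satisfying (A1), whatever
likelihood it comes from, and without (A2).
\end{remark}

\section{Variational characterization and the Bayes cost}
\label{sec:var}

Let $J:X\to[0,\infty]$ be convex, with non-empty domain $D(J)=\{J<\infty\}$. In
\cite[Corollary 2]{HB} it is assumed that $J$ is Fr\'echet differentiable on
$D(J)$, that $J'(u)$ extends boundedly to $E$ with
$J'(u)h=-\beta^\lambda_h(u)$, and that $E\cap D(J)$ is dense in $X$. We state
the hypothesis with the space $V$ in which $J$ is differentiated made explicit,
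and with density taken in that space:
\begin{itemize}
\item[(J)] $V$ and $E$ are normed spaces continuously embedded in $X$, and
$E\cap V$ is dense in both. The set $D(J)$ is an open subset of $V$, on which
$J$ is Fr\'echet differentiable. For $u\in D(J)$, the map
$h\mapsto-\beta^\lambda_h(u)$ is a bounded linear functional on $E$ that agrees
with $J'(u)$ on $E\cap V$.
\end{itemize}
Density in $E$ only says that the extension of $J'(u)$ is the extension by
continuity. It is automatic if $E\subset V$.

The Tikhonov functional is $F=\Phi+J$. The homogeneous Bregman distance of
\cite{HB} is $\widetilde D_J(u,v)=J(u)+\beta^\lambda_u(v)$, defined for $u$ in
$\Dom=D(J)\cap D(\lambda)$. For such $u$, its posterior mean and the Bayes cost
are
\[
R(u)=\int_X\widetilde D_J(u,v)\,\mu(dv),\qquad
G(u)=\int_X\tfrac12|Au-Av|^2\,\mu(dv)+R(u).
\]
As in \cite{HB}, both are $+\infty$ outside $\Dom$. Under (J) the open set
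$D(J)$ meets $E$, so $\Dom$ is not empty.

\begin{theorem}
\label{thm:main}
Let $\lambda$ be convex, assume {\rm(A1)} and {\rm(J)}, and let $\hat u\in X$.
\begin{itemize}
\item[(1)] The point $\hat u$ minimizes $F$ if and only if it is a wMAP
estimate and lies in $D(J)$.
\item[(2)] The point $\hat u$ minimizes $G$ if and only if it is a wMAP
estimate and lies in $\Dom$.
\item[(3)] If $\hat u\in\Dom$ is a wMAP estimate and $\cm$ exists, then
\[
R(\hat u)+|A(\cm-\hat u)|^2\le R(\cm).
\]
\end{itemize}
\end{theorem}

\begin{proof}
For $u\in\Dom$, Lemma~\ref{lem:post} gives
\begin{equation}
\label{eq:risk}
R(u)=J(u)+\ip{a-m}{Au}.
\end{equation}
The first term of $G(u)$ is $\frac12|Au|^2-\ip{a}{Au}$ plus a constant. Hence
$G-F$ is constant on $\Dom$.

Let $\hat u\in D(J)$. By \eqref{eq:post} and (J), the bounded functionals
$F'(\hat u)$ on $V$ and $h\mapsto-\beta^\mu_h(\hat u)$ on $E$ agree on
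$E\cap V$, which is dense in both spaces. So Theorem~\ref{thm:zero} shows that
$\hat u$ is a wMAP estimate if and only if $F'(\hat u)=0$.

If $F'(\hat u)=0$, then $\hat u$ minimizes the convex functional $F$, and it
also minimizes $G$ when $\hat u\in\Dom$. Conversely, let $\hat u$ minimize $F$
or $G$. Then $\hat u$ lies in $D(J)$ or $\Dom$, respectively, and so does
$\hat u+th$ for $h\in E\cap V$ and small $|t|$. In both cases
$t\mapsto F(\hat u+th)$ has a local minimum at $0$. Thus $F'(\hat u)$ vanishes
on $E\cap V$, and hence on $V$. This proves (1) and (2).

In (3) we may assume $\cm\in\Dom$. Put $w=\cm-\hat u$. Convexity and
$F'(\hat u)=0$ give
$J(\cm)-J(\hat u)\ge J'(\hat u)w=-\ip{A\hat u-m}{Aw}$. By \eqref{eq:risk} with
$a=A\cm$,
\[
R(\cm)-R(\hat u)\ge\ip{A\cm-m}{Aw}-\ip{A\hat u-m}{Aw}=|Aw|^2.\qedhere
\]
\end{proof}

If the hypotheses of \cite{HB} are read with the derivative taken in $X$, the
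domain conditions disappear.

\begin{corollary}
\label{cor:literal}
Let $\lambda$ be convex and satisfy {\rm(A1)}. Suppose that $D(J)$ is dense in
$X$ and that, at each $u\in D(J)$, the functional $J$ is Fr\'echet
differentiable in $X$ with $J'(u)h=-\beta^\lambda_h(u)$ for $h\in E$. Then
$\Dom=X$. Consequently the wMAP estimates, the minimizers of $F$ and the
minimizers of $G$ coincide, and Theorem~\ref{thm:main}(3) applies to all of
them.
\end{corollary}

\begin{proof}
The set $D(J)$ is open, convex and dense, so it is $X$. Thus (J) holds with
$V=X$ and the norm of $X$ on $E$. It remains to show that $\dim X<\infty$,
since then $X=E\subset D(\lambda)$.

A continuous convex function is locally Lipschitz, so $\norm{J'}_{X^*}\le K$ on
some ball $B_{2r}(0)$. By \eqref{eq:average},
\[
\lambda(B_{r/4}(h))\ge e^{-Kr}\lambda(B_{r/4}(0))>0
\qquad\text{for }h\in E\cap B_r(0).
\]
If $\dim X=\infty$, Riesz's lemma and the density of $E$ give infinitely many
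disjoint balls of this form, which is impossible for a probability measure.
\end{proof}

The proof also shows that a stronger norm on $V$ is unavoidable in infinite
dimensions. We turn to examples of this kind.

\section{Example 1: Besov and Gaussian priors}
\label{sec:besov}

Let $p>1$ and let $(w_j)$ be a positive summable sequence. Define sequence
spaces $X$ and $E$ and a penalty $J$ by
\[
\norm{u}_X^p=\sum_jw_j|u_j|^p,\qquad
\norm{h}_E^p=\sum_jw_j^{1-p}|h_j|^p,\qquad
J(u)=\sum_j|u_j|^p,
\]
and let $V=D(J)=\ell^p$. Under $\lambda$, let the coordinates be independent
with density proportional to $e^{-|x|^p}$. This measure is convex and has full
support in $X$.

All penalties worked out in \cite{HB} belong to this family. For
$w_j=j^{p(t-s)/d}$ with $t<s-d/p$ we obtain the $B^s_p$ prior in rescaled
wavelet coordinates, with $X=B^t_p$ and $E=B^{ps-(p-1)t}_p$. For $p=2$ we
obtain any non-degenerate centred Gaussian measure on a separable Hilbert
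space, with $E$ the range of its covariance. This covers white noise, and also
the hierarchical prior with normal hyperprior of \cite[Section 6]{HB}, which is
jointly Gaussian.

The one-dimensional density has finite Fisher information. By the standard
results on product measures \cite[Prop.~4.1.1 and Example 5.2.3]{Boga}, we
therefore have $D(\lambda)=\ell^2$ and
\[
\beta^\lambda_h(u)=-p\sum_j\sign(u_j)|u_j|^{p-1}h_j .
\]
H\"older's inequality gives
\begin{equation}
\label{eq:holder}
\sum_j|u_j|^{p-1}|h_j|\le\norm{u}_X^{p-1}\norm{h}_E .
\end{equation}
Taking $u_j=1$ for all $j$ shows that $E\subset\ell^1\subset D(\lambda)\cap V$.
Applying \eqref{eq:holder} to the tails of $h\in E$ shows that the series for
$\beta^\lambda_h$ converges uniformly on bounded sets, so it is continuous.
Since $E$ contains the unit vectors $e_j$, it is dense in $X$ and in $V$. Thus
(A1) and (J) hold.

Let $\hat u\in X$ be a wMAP estimate. Theorem~\ref{thm:zero} with $h=e_j$ gives
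\[
p\sign(\hat u_j)|\hat u_j|^{p-1}=\ip{m-A\hat u}{Ae_j}.
\]
Multiplying by $\hat u_j$ and summing, we find
$pJ(\hat u)=\ip{m-A\hat u}{A\hat u}<\infty$. Hence the wMAP estimates are
exactly the minimizers of $F$, for every $p>1$. In the range $1<p\le2$
considered in \cite{HB} we also have $D(J)\subset D(\lambda)$, so all three
parts of Theorem~\ref{thm:main} hold without domain conditions.

\begin{remark}
The condition $\hat u\in D(\lambda)$ is not automatic for all $p$. Take $p=4$,
$w_j=j^{-2}$ and $Au=\sum_jj^{-3/2}u_j$, which is bounded on $X$ because
$(j^{-1})\in\ell^{4/3}$. Let $\hat u_j=j^{-1/2}$ and $m=A\hat u+4$. Then
$\beta^\mu_h(\hat u)=-4Ah+4Ah=0$ for $h\in E$, so $\hat u$ is a wMAP estimate.
But $\hat u\notin\ell^2$, so $G(\hat u)=\infty$. Moreover,
\[
\int_X\exp\big(\tfrac12\norm{u}_X^4\big)\,\lambda(du)
=\prod_j\big(1-\tfrac12j^{-2}\big)^{-1/4}<\infty .
\]
By \eqref{eq:holder}, each $\beta^\lambda_h$ with $h\in E$ is exponentially
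integrable, and $\lambda$ has a finite second moment. So (A2) and (A3) of
\cite{HB} do not exclude this example.
\end{remark}

\section{Example 2: Brownian priors}
\label{sec:brown}

The other two provisos are needed already for Gaussian priors. Let
$X=L^2(0,1)$, $E=H^2_0(0,1)$, $A=0$ and $m=0$. Let $\lambda$ be the law of the
Brownian bridge or of Brownian motion. Its Cameron--Martin space $V=D(\lambda)$
is $H^1_0(0,1)$ or $\{u\in H^1(0,1):u(0)=0\}$, respectively. Put
$J(u)=\frac12\int_0^1|u'|^2\,dx$ on $V$ and $J=\infty$ elsewhere. The
Cameron--Martin formula and an integration by parts give
\[
\beta^\lambda_h(u)=\int_0^1u\,h''\,dx,\qquad h\in E.
\]
This is continuous and linear in $u\in X$, and equals $-J'(u)h$ for $u\in V$.
The measure $\lambda$ is convex, assumptions (A1)--(A3) of \cite{HB} hold, and
$E\cap D(J)=E$ is dense in $X$. By Theorem~\ref{thm:zero}, every affine
function is a wMAP estimate. Yet $F=G=J$ has $0$ as its only minimizer.

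For the bridge, (J) holds, and the wMAP estimate $\hat u(x)=1$ lies outside
$D(J)$. Thus the condition $\hat u\in D(J)$ cannot be dropped from
Theorem~\ref{thm:main}.

For Brownian motion, the wMAP estimate $\hat u(x)=x$ lies in $\Dom$, but
$R(\hat u)=\frac12>0=R(\cm)$, and all three conclusions fail. The only
hypothesis violated is the density of $E$ in $V$. Thus density in $X$ cannot
replace it.

\section{Discussion and Conclusions}

The characterization of wMAP estimates requires only identity \eqref{eq:move}.
Applied to balls it gives the small ball asymptotics, and applied to level sets
it gives the integration by parts behind the Bayes cost. What remains is
first-order optimality for convex functions.

The examples show that wMAP estimates depend on the choice of $E$, and that a
subspace which is dense but too small produces spurious ones. It would be
useful to have a general criterion on $E$ that places every wMAP estimate in
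$D(J)$. Finally, Lemma~\ref{lem:balls} uses continuity only to control the
averages \eqref{eq:average} along one segment. Estimating these averages
directly may give access to priors with discontinuous logarithmic derivatives,
such as those in \cite{ABDH}.

\begin{thebibliography}{99}

\bibitem{ABDH}
S.~Agapiou, M.~Burger, M.~Dashti and T.~Helin.
Sparsity-promoting and edge-preserving maximum a posteriori estimators in
non-parametric Bayesian inverse problems.
\emph{Inverse Problems}, 34:045002, 2018.

\bibitem{AKLS}
B.~Ayanbayev, I.~Klebanov, H.~C. Lie and T.~J. Sullivan.
$\Gamma$-convergence of Onsager--Machlup functionals: I. With applications to
maximum a posteriori estimation in Bayesian inverse problems.
\emph{Inverse Problems}, 38:025005, 2022.

\bibitem{Bell}
D.~Bell.
A quasi-invariance theorem for measures on Banach spaces.
\emph{Trans. Amer. Math. Soc.}, 290:851--855, 1985.

\bibitem{Boga}
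V.~I. Bogachev.
\emph{Differentiable Measures and the Malliavin Calculus}.
American Mathematical Society, 2010.

\bibitem{BDS}
M.~Burger, Y.~Dong and F.~Sciacchitano.
Bregman cost for non-Gaussian noise.
arXiv:1608.07483, 2016.

\bibitem{BL}
M.~Burger and F.~Lucka.
Maximum a posteriori estimates in linear inverse problems with log-concave
priors are proper Bayes estimators.
\emph{Inverse Problems}, 30:114004, 2014.

\bibitem{DLSV}
M.~Dashti, K.~J.~H. Law, A.~M. Stuart and J.~Voss.
MAP estimators and their consistency in Bayesian nonparametric inverse
problems.
\emph{Inverse Problems}, 29:095017, 2013.

\bibitem{HB}
T.~Helin and M.~Burger.
Maximum a posteriori probability estimates in infinite-dimensional Bayesian
inverse problems.
\emph{Inverse Problems}, 31:085009, 2015. Numbering as in arXiv:1412.5816.

\bibitem{LS}
H.~C. Lie and T.~J. Sullivan.
Equivalence of weak and strong modes of measures on topological vector spaces.
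\emph{Inverse Problems}, 34:115013, 2018.

\bibitem{Pereyra}
M.~Pereyra.
Revisiting maximum-a-posteriori estimation in log-concave models.
\emph{SIAM J. Imaging Sci.}, 12:650--670, 2019.

\bibitem{SW}
M.~Scheutzow and H.~von Weizs\"acker.
Which moments of a logarithmic derivative imply quasiinvariance?
\emph{Doc. Math.}, 3:261--272, 1998.

\bibitem{Skorohod}
A.~V. Skorohod.
\emph{Integration in Hilbert Space}.
Springer, 1974.

\end{thebibliography}

\end{document}
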